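\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{times}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \ZZ {\mathbb Z}
\def \PP {\mathbb P}
\def \vphi {\varphi}
\def \cF {\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Klartag-Sodin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent random variables of mean zero and variance one, and let $\delta^4$ be the average of their fourth moments. Klartag and Sodin proved that for all unit vectors $\theta$ outside a set of spherical measure $\rho \leq 1/2$, the Kolmogorov distance between $\sum_j \theta_j X_j$ and a standard Gaussian is at most $C \delta^4 \log^2(1/\rho)/n$. We give a short proof, whose only external ingredient is Esseen's smoothing inequality. It yields the stronger bound
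$$ C \, \frac{\delta^4 + \log(1/\rho)}{n}, $$
in which the dependence on $\rho$ is optimal. The main point is that for Gaussian coefficients, the even moments of the Fourier transform decrease with the frequency. High frequencies therefore need no separate analysis.
\end{abstract}

\section{Introduction}
\label{sec1}

Since the works of Sudakov \cite{S} and of Diaconis and Freedman \cite{DF}, it has been known that a typical linear functional of a high-dimensional random vector is nearly Gaussian under mild assumptions. This note concerns the rate of approximation when the coordinates $X_1,\ldots,X_n$ are independent, with mean zero, variance one and bounded fourth moments. For the sum $(X_1+\ldots+X_n)/\sqrt{n}$, the Berry-Esseen theorem gives an error of order $1/\sqrt{n}$, and Bernoulli variables show that this is the true order. Klartag and Sodin \cite{KS} discovered that the error drops to $1/n$ once the equal weights are replaced by a typical unit vector.

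We prove their theorem in the following, somewhat stronger, form. Write $\sigma_{n-1}$ for the uniform probability measure on the unit sphere $S^{n-1} \subset \RR^n$, and $\Phi$ for the standard Gaussian distribution function.

\begin{theorem} \label{thm_main}
Let $n \geq 1$ and $0 < \rho < 1$. Let $X_1,\ldots,X_n$ be independent random variables with $\EE X_j = 0$ and $\EE X_j^2 = 1$, for which
$$ \delta^4 = \frac{1}{n} \sum_{j=1}^n \EE X_j^4 $$
is finite. Then there is a set $\cF \subseteq S^{n-1}$ with $\sigma_{n-1}(\cF) \geq 1 - \rho$ such that every $\theta \in \cF$ satisfies
\begin{equation} \label{eq_main}
\sup_{\alpha < \beta} \left| \PP \Big( \alpha \leq \sum_{j=1}^n \theta_j X_j \leq \beta \Big) - \big( \Phi(\beta) - \Phi(\alpha) \big) \right|
\leq C \, \frac{\delta^4 + \log(1/\rho)}{n},
\end{equation}
where $C > 0$ is a universal constant.
\end{theorem}

In \cite[Theorem 1.1]{KS} the right-hand side is $C(\rho) \delta^4/n$, with $C(\rho) \leq C \log^2(1/\rho)$. The latter bound must be read with $\rho$ bounded away from one, say $\rho \leq 1/2$, as the case $n=1$ shows. Since $\delta \geq 1$, Theorem \ref{thm_main} gives $C(\rho) \leq C (1 + \log(1/\rho))$ for all $\rho$, and so it contains their result. We have not found the improved bound in the literature. Its logarithmic term is necessary, by the remark at the end of Section \ref{sec4}.

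\medskip
The proof in \cite{KS} treats three ranges of frequencies by three different arguments. It requires a lemma on the sizes of the coordinates of a random direction, a bound for the Fourier transform of a spherical marginal, the inequality of Carlen, Lieb and Loss \cite{CLL}, and a moment inequality from \cite{AL} for sums without exponential moments. Later, Bobkov \cite{B} obtained Edgeworth corrections, and Ayvazyan and Ulyanov \cite{AU} extended the theorem to random vectors; see also the monograph \cite{BCG4}. Methods that allow dependence, due to Bobkov, Chistyakov and G\"otze \cite{BCG2,BCG3} and to Dedecker, Merlev\`ede and Peligrad \cite{DMP}, lose logarithmic factors in $n$. Klartag \cite{K} recently gave a short proof of the rate $1/n$ for log-concave vectors. It estimates the densities of the marginals, which need not exist in our setting.

Our proof rests on a single inequality for the Fourier transform, valid at every point of $\RR^n$ (Lemma \ref{lem_point}). It bounds the error by the product of a decaying factor and a remainder. We evaluate both at a Gaussian vector. The moments of the decaying factor are then monotone in the frequency, so a Taylor expansion at low frequencies controls all of them (Lemma \ref{lem_decay}). The remainder consists of sums of independent variables that do have exponential moments (Lemma \ref{lem_rem}). The Cauchy-Schwarz inequality completes the proof.

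Several ideas are borrowed. As in \cite{KS}, we start from the smoothing inequality, expand the logarithm of the Fourier transform, and use the cancellation in the odd term. Gaussian coefficients also appear there, and are suggested as an alternative to \cite{CLL}. Averaging the squared modulus of a Fourier transform by means of an independent copy is a device from \cite{KS} and \cite{BCG1}; for higher powers see \cite{BCG3}. Lemma \ref{lem_rem} follows the usual proof of Bernstein's inequality.

\medskip
Lemma \ref{lem_point} also shortens the proof of the companion result \cite[Theorem 1.2]{KS} on deterministic coefficients. Below, $d(x,\ZZ^n)$ is the Euclidean distance from $x$ to the integer lattice.

\begin{theorem}[Klartag and Sodin] \label{thm_det}
In the setting of Theorem \ref{thm_main}, assume that the $X_j$ are identically distributed. Let $\theta \in S^{n-1}$ and $N \geq 1$ satisfy $|\sum_j \theta_j^3| \leq N/n$, $\ \sum_j \theta_j^4 \leq N/n$ and
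\begin{equation} \label{eq_arith}
d(s\theta, \ZZ^n) \geq \frac{1}{10} \min \left\{ |s|, \frac{n}{N|s|} \right\} \qquad (0 < |s| \leq n).
\end{equation}
Then the left-hand side of (\ref{eq_main}) is at most $C N \delta^4/n$, where $C>0$ is a universal constant.
\end{theorem}

The three lemmas occupy Sections \ref{sec2}, \ref{sec3} and \ref{sec4}, and Theorem \ref{thm_main} is deduced in Section \ref{sec4}. Theorem \ref{thm_det}, which plays no part in that argument, is proved in Section \ref{sec5}. We use $c, C, C'$ for positive universal constants, not necessarily the same at each occurrence, and we write $\|Y\|_p = (\EE |Y|^p)^{1/p}$.

\section{The Fourier transform}
\label{sec2}

Set $X = (X_1,\ldots,X_n)$, $\ \delta_j^4 = \EE X_j^4 \geq 1$ and $\vphi_j(y) = \EE e^{i y X_j}$. The Fourier transforms of $X$ and of a standard Gaussian vector are
$$ f(x) = \prod_{j=1}^n \vphi_j(x_j), \qquad g(x) = e^{-|x|^2/2} \qquad \qquad (x \in \RR^n). $$
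The left-hand side of (\ref{eq_main}) lies between $\Delta(\theta)$ and $2 \Delta(\theta)$, where
$$ \Delta(\theta) = \sup_{a \in \RR} \left| \PP( \langle \theta, X \rangle \leq a ) - \Phi(a) \right|. $$
Esseen's smoothing inequality \cite[Section XVI.3, Lemma 2]{F} shows that for any random variable $Y$ of mean zero and any $T > 0$,
$$ \sup_{a \in \RR} |\PP(Y \leq a) - \Phi(a)| \leq \int_0^T \left| \EE e^{itY} - e^{-t^2/2} \right| \frac{dt}{t} + \frac{4}{T}. $$
Given $0 \neq x \in \RR^n$, apply it to $Y = \langle x, X \rangle / |x|$ with $T|x|$ in place of $T$. A change of variables gives
\begin{equation} \label{eq_smooth}
\Delta \left( \frac{x}{|x|} \right) \leq \int_0^T |f(tx) - g(tx)| \, \frac{dt}{t} + \frac{4}{T|x|}.
\end{equation}

To estimate the integrand, define for $y \in \RR$ and $x \in \RR^n$,
$$ u_j(y) = \min \{ y^2, \delta_j^4 y^4 \}, \qquad v_j(y) = {\rm Im} \, \vphi_j(y), \qquad
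R(x) = \sum_{j=1}^n u_j(x_j) + \Big| \sum_{j=1}^n v_j(x_j) \Big|. $$
For real $a$ we have $|e^{ia} - 1 - ia| \leq a^2/2$, as well as $|\sin a - a| \leq |a|^3/6$ and $0 \leq \cos a - 1 + a^2/2 \leq \min\{a^2/2, a^4/24\}$. Put $a = yX_j$ and take expectations. Since $\EE |X_j|^3 \leq \delta_j^2$ by the Cauchy-Schwarz inequality, we find that for all $y \in \RR$,
\begin{equation} \label{eq_taylor}
|\vphi_j(y) - 1| \leq \frac{y^2}{2}, \qquad
\Big| {\rm Re} \, \vphi_j(y) - 1 + \frac{y^2}{2} \Big| \leq \frac{u_j(y)}{2}, \qquad
|v_j(y)| \leq \min \{ y^2, \delta_j^2 |y|^3 \}.
\end{equation}

\begin{lemma} \label{lem_point}
For every $x \in \RR^n$,
$$ |f(x) - g(x)| \leq \big( |f(x)| + g(x) \big) \, R(x). $$
\end{lemma}

\begin{proof}
If $|x_j| \geq 1$ for some $j$, then $R(x) \geq 1$ and the claim is trivial. Otherwise $|\vphi_j(x_j) - 1| \leq 1/2$ for all $j$. Since $|\log(1+z) - z| \leq |z|^2$ for $|z| \leq 1/2$, we get from (\ref{eq_taylor}) that
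$$ \Big| \log \vphi_j(x_j) + \frac{x_j^2}{2} - i v_j(x_j) \Big| \leq \frac{x_j^4}{4} + \frac{u_j(x_j)}{2} \leq u_j(x_j). $$
Summing over $j$, we see that $f(x) = e^z$ and $g(x) = e^w$ with $|z - w| \leq R(x)$. Finally, $|e^z - e^w| \leq |z-w| \max \{ |e^z|, |e^w| \}$ for all complex $z$ and $w$.
\end{proof}

\section{Gaussian coefficients}
\label{sec3}

Let $G = (G_1,\ldots,G_n)$ have independent, centered Gaussian coordinates of variance $1/n$. In this section and the next, $q \geq \delta^4$ is an even integer and
$$ T = \frac{n}{2q}. $$

\begin{lemma} \label{lem_decay}
For every $t > 0$, both $\| f(tG) \|_q$ and $\| g(tG) \|_q$ are at most $e^{-\min\{t^2, T\}/4}$.
\end{lemma}

\begin{proof}
Let $W = X^{(1)} - X^{(2)} + \ldots - X^{(q)}$ be an alternating sum of $q$ independent copies of $X$, independent of $G$. The Fourier transform of $W$ is $|f|^q$. Integrating first with respect to $G$, we obtain
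\begin{equation} \label{eq_mono}
\EE |f(tG)|^q = \EE e^{i t \langle G, W \rangle} = \EE e^{-t^2 |W|^2/(2n)}.
\end{equation}
The right-hand side is non-increasing in $t > 0$. We may therefore assume that $t^2 \leq T$.

The coordinates of $W$ are independent, with $\EE W_j^2 = q$ and $\EE W_j^4 \leq q \delta_j^4 + 3q^2$. Since $e^{-a} \leq 1 - a + a^2/2$ for $a \geq 0$, the expression in (\ref{eq_mono}) is at most
$$ \prod_{j=1}^n \left( 1 - \frac{q t^2}{2n} + \frac{(q \delta_j^4 + 3q^2) t^4}{8n^2} \right)
\leq \exp \left( -\frac{q t^2}{2} + \frac{(q \delta^4 + 3q^2) t^4}{8n} \right) \leq e^{-q t^2/4}, $$
where we used $\delta^4 \leq q$ and $t^2 \leq n/(2q)$. The same computation applies to $g$, for which $W$ is Gaussian with $\EE W_j^2 = q$ and $\EE W_j^4 = 3q^2$.
\end{proof}

\section{Moment inequalities}
\label{sec4}

We turn to the second factor in Lemma \ref{lem_point}. The terms of $R(x)$ grow at most quadratically in $x$, and this is what provides exponential moments.

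\begin{lemma} \label{lem_rem}
For every $t > 0$,
$$ \| R(tG) \|_q \leq C \, \frac{t^2 + t^4}{T}. $$
\end{lemma}

\begin{proof}
Set $\lambda = n/(8t^2)$. Fix a sign, and consider the independent random variables $Y_j = \lambda (u_j \pm v_j)(tG_j)$. By (\ref{eq_taylor}) and the definition of $u_j$, both $u_j(y)$ and $|v_j(y)|$ are at most $\min\{y^2, \delta_j^2 |y|^3\}$. Moreover, $v_j$ is odd, so $\EE v_j(tG_j) = 0$. In terms of the standard Gaussian $\Gamma_j = \sqrt{n} G_j$, we thus have
$$ |Y_j| \leq \frac{\Gamma_j^2}{4}, \qquad Y_j^2 \leq \frac{\delta_j^4 t^2}{16 n} \, \Gamma_j^6, \qquad
\EE Y_j \leq \lambda \delta_j^4 t^4 \, \EE G_j^4 = \frac{3 \delta_j^4 t^2}{8n}. $$
Since $e^a \leq 1 + a + a^2 e^{|a|}$ for real $a$, and $\EE \Gamma_j^6 e^{\Gamma_j^2/4}$ is finite, it follows that $\EE e^{Y_j} \leq 1 + C \delta_j^4 t^2/n$. Now, $\lambda R(tG)$ is the larger of the two sums $\sum_j Y_j$ that correspond to the two signs. By independence,
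$$ \EE e^{\lambda R(tG)} \leq 2 e^{C \delta^4 t^2} \leq 2 e^{C q t^2}. $$
Let $Z = \max \{ \lambda R(tG) - C q t^2, 0 \}$. Then $\EE Z^q \leq q! \, \EE e^{\lambda R(tG) - Cqt^2} \leq 2 \cdot q! \leq q^q$. Hence $\lambda \| R(tG) \|_q \leq C q t^2 + q$. As $q/\lambda = 4t^2/T$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The vector $\Theta = G/|G|$ is uniform on $S^{n-1}$ and independent of $|G|$. We claim that
\begin{equation} \label{eq_moments}
\| \Delta(\Theta) \|_p \leq \frac{C p}{n} \qquad \text{for every integer } p \geq \delta^4.
\end{equation}
Since $\Delta \leq 1$, we may assume that $n \geq 8$. Take $q = 2p$, so that $T = n/(4p)$, and set
$$ J = \int_0^T |f(tG) - g(tG)| \, \frac{dt}{t}. $$
By Lemma \ref{lem_point} and the Minkowski and Cauchy-Schwarz inequalities,
$$ \| J \|_p \leq \int_0^T \big( \|f(tG)\|_q + \|g(tG)\|_q \big) \, \|R(tG)\|_q \, \frac{dt}{t}. $$
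Apply Lemmas \ref{lem_decay} and \ref{lem_rem}. Since $T \geq t$ in the domain of integration,
$$ \| J \|_p \leq \frac{C}{T} \int_0^\infty (t + t^3) \, e^{-\min\{t^2, t\}/4} \, dt = \frac{C'}{T}. $$
On the event $\{ |G| \geq 1/2 \}$ we have $\Delta(\Theta) \leq J + 8/T$, by (\ref{eq_smooth}). This event is independent of $\Theta$. Its probability is at least $1/2$ by Chebyshev's inequality, as $|G|^2$ has mean one and variance $2/n \leq 1/4$. Therefore $\EE \Delta(\Theta)^p \leq 2 \, \EE (J + 8/T)^p$, which proves (\ref{eq_moments}).

Now let $p = \lceil \delta^4 + \log(1/\rho) \rceil$. By (\ref{eq_moments}) and Markov's inequality, the set
$$ \cF = \{ \theta \in S^{n-1} \, ; \, \Delta(\theta) \leq e C p/n \} $$
has measure at least $1 - e^{-p} \geq 1 - \rho$. Since $p \leq 2(\delta^4 + \log(1/\rho))$, the bound (\ref{eq_main}) holds on $\cF$.
\end{proof}

\emph{Remark.} To see that the term $\log(1/\rho)$ is needed, let $X_2,\ldots,X_n$ be standard Gaussian. Let $X_1 = \pm \sqrt{n}$ with probability $1/(2n)$ each, and $X_1 = 0$ otherwise. Then $\delta^4 \leq 4$. Considering only the event $X_1 = 0$, we get for $|\theta_1| < 1$,
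$$ \Delta(\theta) \geq \Phi \big( (1 - \theta_1^2)^{-1/2} \big) - \frac{1}{n} - \Phi(1) \geq c \, \theta_1^2 - \frac{1}{n}. $$
The standard lower bound for spherical caps is $\PP(\Theta_1^2 \geq s/n) \geq e^{-Cs}$ for $1 \leq s \leq n/2$. Hence, for $e^{-cn} \leq \rho \leq c$, every set of measure $1 - \rho$ contains a vector with $\Delta(\theta) \geq c \log(1/\rho)/n$.

\section{Deterministic coefficients}
\label{sec5}

The arithmetic part of the following argument is a condensed version of \cite[Section 5]{KS}, which builds on Rudelson and Vershynin \cite{RV} and on Friedland and Sodin \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm_det}]
We now take $T = n/(N \delta^4)$, and write $m(t) = \min\{t, T/t\}$. Let $Y$ be the difference of two independent copies of $X_1$, and define
$$ S(t) = \big\| d \big( t Y \theta / (2\pi), \ZZ^n \big) \big\|_2. $$
From $|\vphi_j(y)|^2 = \EE \cos(yY)$ and $\cos (2 \pi a) \leq 1 - 8 d(a,\ZZ)^2$ we obtain $|f(t\theta)| \leq e^{-4S(t)^2}$. If $0 < t \leq T$ and $|Y| \leq 2\pi \delta^2$, then $s = tY/(2\pi)$ satisfies $|s| \leq t \delta^2 \leq n$, and (\ref{eq_arith}) gives $d(s\theta, \ZZ^n) \geq |Y| m(t)/(20\pi)$. Also, $\EE Y^2 = 2$ and $\EE Y^4 \leq 8\delta^4$, whence $\EE Y^2 1_{\{|Y| \leq 2\pi\delta^2\}} \geq 1$. Thus
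\begin{equation} \label{eq_S}
S(t) \geq \frac{m(t)}{20 \pi} \qquad (0 < t \leq T).
\end{equation}

By Taylor's theorem, $|v_j(y) + y^3 \EE X_1^3/6| \leq \delta^4 y^4/24$. The assumptions on $\theta$ then yield $R(t\theta) \leq 2(t^3 + t^4)/T$. Using this for $t \leq \sqrt{T}$, and $1/t = m(t)/T$ for $t \geq \sqrt{T}$, we see that
$$ \frac{\min\{1, R(t\theta)\}}{t} \leq C \, \frac{1 + m(t)^3}{T}. $$
Lemma \ref{lem_point} clearly holds with $\min\{1,R\}$ in place of $R$. Together with (\ref{eq_smooth}) and (\ref{eq_S}), it gives
$$ \Delta(\theta) \leq \frac{C}{T} \left( 1 + \int_0^T e^{-S(t)^2} dt \right). $$

To bound the integral, let $r > 0$, $\ b = 40 \pi r$ and $E_r = \{ t \in [0,T] \, ; \, S(t) \leq r \}$. If $t > t'$ lie in $E_r$, then $S(t-t') \leq S(t) + S(t') \leq 2r$ by the triangle inequality. By (\ref{eq_S}), either $t - t' \leq b$ or $t - t' \geq T/b$. So a half-open interval of length $T/b$ meets $E_r$ in a set of diameter at most $b$. We can cover $[0,T]$ by at most $b+1$ such intervals, hence the Lebesgue measure of $E_r$ satisfies $|E_r| \leq b(b+1)$. Consequently,
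$$ \int_0^T e^{-S(t)^2} dt = \int_0^\infty |E_r| \cdot 2r e^{-r^2} dr \leq C, $$
and $\Delta(\theta) \leq C'/T = C' N \delta^4/n$.
\end{proof}

\end{document}
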